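\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\bs}[1]{{\boldsymbol #1}}
\newcommand{\ms}[1]{{\mathscr #1}}

\begin{document}

\title[A short proof of metastability on the torus]
{A short proof of the metastability of non-reversible diffusions on
  the one-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Landim and Seo proved that a diffusion with small noise on the
  one-dimensional torus, observed in its deepest wells, converges to a
  Markov chain with explicit rates. We give a short, self-contained
  proof of this theorem. The mean time spent in a well before another
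  one is reached does not depend, asymptotically, on the starting
  point. This forces the holding times to be asymptotically
  exponential, and the convergence in the Skorohod topology follows
  jump by jump.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

In the formulation of Beltr\'an and Landim \cite{bl}, a Markov process
is metastable if it spends a negligible time outside certain wells and
if, once this time is erased, the label of the current well converges
to a Markov chain. Landim and Seo \cite{ls} established this behavior
for the diffusion
\begin{equation}
\label{01}
dX_\epsilon (t) \;=\; b(X_\epsilon (t))\, dt \;+\;
\sqrt{2\epsilon} \, dW_t
\end{equation}
on the torus $\bb T = \bb R/\bb Z$, where $W_t$ is a Brownian motion
and the drift $b$ has a positive average, so that the process is not
reversible.

Their result, \cite[Theorem 7.3]{ls}, is proved in two steps. Tightness
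is derived from Aldous' criterion and from a bound on hitting times
which involves the capacities of an enlarged process. The limit points
are then identified through a martingale problem. This step rests on
the analysis of a Poisson equation, which in turn uses sharp estimates
of the stationary state and identities for the limiting chain.

We prove the same theorem without any of these tools. Start the
diffusion from a point $x$ of a well. Let $J$ be the label of the next
well visited, and let $A$ be the time spent \emph{inside the initial
  well} until then. These two variables are exactly the target and the
time of the first jump of the label process. The proof has three
steps.
\begin{enumerate}
\item The law of $J$ and the mean of $A$ are explicit integrals. By
  Laplace's method, they converge, uniformly in $x$, to limits which
  do not depend on $x$.
\item On the event $\{A>t\}$, the diffusion is in the initial well at
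  the moment its occupation time of that well passes $t$. Step (1) can
  be applied again at this moment. Thus the conditional mean of $A-t$
  and the conditional law of $J$ hardly depend on $t$. In the limit,
  $A$ is exponential and independent of $J$.
\item Iterating, the sequence of labels and holding times converges in
  law, and the trajectory depends continuously on this sequence.
\end{enumerate}
Step (2) is short because time is measured by the clock of the wells.
At a deterministic instant of the original clock the diffusion may be
anywhere between the wells, and one would have to show that it returns
quickly and forgets its past.

Some comments on earlier work are in order. The Poisson equation of
\cite{ls} was later replaced by a resolvent equation \cite{lms}. With
this method Landim and Maura \cite{lm} treated periodic diffusions on
the line, with a $\bb Z$-valued reduced chain, as we do below. They
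cover all metastable time-scales and variable diffusion coefficients,
which we do not. Their route goes through hitting time estimates and
the asymptotic analysis of the resolvent equation. For earlier Markov
chain approximations of diffusions with small noise, see \cite{kn, o,
  su}.

The ingredients of our argument are classical. Asymptotically
exponential exit times go back to Day \cite{d} and to the pathwise
approach \cite{cgov}, and they enter the definition of a valley in
\cite{bl}. The principle that a uniform asymptotics for the mean of an
occupation time determines its limit law is that of Darling and Kac
\cite{dk}. In place of their moment computation, we use the
characterization of the exponential law by its constant mean residual
life; see \cite{hw}, and \cite{ko} for related stability results. Our
contribution is the observation that, applied to the pair $(A,J)$,
this characterization yields the whole theorem.

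Sections \ref{sec2} and \ref{sec3} contain the model and the
statement. Step (1) is carried out in Section \ref{sec4}, and steps
(2) and (3) in Section \ref{sec5}. Besides elementary facts on
diffusions and on weak convergence, we use only It\^o's formula, the
strong Markov property and Laplace's method. The estimates of
\cite{ls} on the pre-factor, on capacities and on hitting times are
results of independent interest, which we neither use nor reprove.

\section{The model}
\label{sec2}

This section fixes the assumptions and defines the valleys.

\smallskip\noindent{\bf \ref{sec2}.1. The diffusion process.} We view
$b$ as a $1$-periodic function and solve \eqref{01} on $\bb R$. The
diffusion on $\bb T$ is recovered by reduction modulo $1$. Our
hypothesis is the following.

\smallskip\noindent({\bf H}) The drift $b$ is of class $C^1$ and
$B:=\int_0^1 b(x)\,dx>0$. It has at least one zero, and $b'(x)\neq 0$
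whenever $b(x)=0$. \smallskip

\noindent These are the assumptions of \cite[Theorem 7.3]{ls}, with
$C^1$ in place of $C^2$. They imply that $b$ has finitely many zeros
in each period.

\smallskip\noindent{\bf \ref{sec2}.2. The quasi-potential.} Let
\begin{equation*}
S(x) \;=\; -\int_0^x b(z)\, dz\;, \quad
M(x) \;=\; \max_{y\ge x} S(y)\;, \quad
\widehat V(x) \;=\; S(x) - M(x)\;.
\end{equation*}
As $S(x+1)=S(x)-B$, the maximum is attained in $[x,x+1]$. The function
$M$ is continuous and non-increasing. The quasi-potential $\widehat V$
is continuous, $1$-periodic and non-positive, and it vanishes
somewhere. Since $b$ takes negative values, $H := -\min \widehat V$ is
positive.

The connected components of $\{\widehat V<0\}$ are called
\emph{valleys}. They are bounded open intervals. On the closure of a
valley $M$ is constant, and $S=M$ at both endpoints. Each valley thus
contains a zero of $b$, so that there are finitely many per period.

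Enumerate from left to right, as $\ms W_j$, $j\in\bb Z$, the valleys
in which $\widehat V$ attains the value $-H$. For some $\bs n\ge 1$ we
have $\ms W_{j+\bs n} = 1+\ms W_j$ for all $j$. Let $h_j$ be the value
of $M$ on $\ms W_j$. Then
\begin{equation*}
h_{j+1}\;\le\; h_j\;, \qquad
h_j - H \;\le\; S \;<\; h_j \;\;\text{ on } \ms W_j\;.
\end{equation*}

\section{Main result}
\label{sec3}

We now define the wells and the reduced chain, and state the theorem.

\smallskip\noindent{\bf \ref{sec3}.1. Notation.} For each $j$, choose
a closed interval $\ms E_j = [e^-_j,e^+_j]\subset \ms W_j$ whose
interior contains all the points of $\ms W_j$ at which
$\widehat V=-H$, in such a way that $\ms E_{j+\bs n} = 1+\ms E_j$.
These intervals are the \emph{wells}. Let $\ms E = \cup_j \ms E_j$,
and let $\ms B_j = [e^+_j,e^-_{j+1}]$ be the barrier between two
consecutive wells.

On $\ms B_j$ we have $S\le M\le h_j$. Moreover, $S=h_j$ at the right
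endpoint of $\ms W_j$, while $S(e^+_j)<h_j$ and
$S(e^-_{j+1})<h_{j+1}\le h_j$. Together with the choice of the wells,
this gives
\begin{equation}
\label{02}
\max_{\ms B_j} S \;=\; h_j\;, \qquad
\min_{\ms E_j} S \;=\; h_j-H\;,
\end{equation}
and both extrema are attained only at interior points, hence at zeros
of $b$. Define the weights
\begin{equation*}
\bs \sigma_{j,j+1} \;=\; \sum_{y\in \ms B_j :\, S(y)=h_j}
\sqrt{\frac{2\pi}{-S''(y)}}\;, \qquad
\bs \pi(j) \;=\; \sum_{y\in \ms E_j :\, S(y)=h_j-H}
\sqrt{\frac{2\pi}{S''(y)}}\;\cdot
\end{equation*}

\smallskip\noindent{\bf \ref{sec3}.2. The reduced chain.} Let $\mb Q_j$
be the law of the nearest-neighbor Markov chain on $\bb Z$ which
starts from $j$ and has jump rates
\begin{equation}
\label{03}
R(i,i+1) \;=\; \frac 1{\bs\pi(i)\, \bs\sigma_{i,i+1}}\;, \qquad
R(i,i-1) \;=\; \frac {\mb 1\{h_{i-1}=h_i\}}
{\bs\pi(i)\, \bs\sigma_{i-1,i}}\;\cdot
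\end{equation}
Write $\lambda(i) = R(i,i+1)+R(i,i-1)>0$ and
$p(i,k) = R(i,k)/\lambda(i)$. The rates are $\bs n$-periodic. Hence
the chain does not explode, and its reduction modulo $\bs n$ is the
Markov chain with generator
$(\bs L f)(i) = \sum_{a=\pm1} R(i,i+a)\,[f(i+a)-f(i)]$.

\smallskip\noindent{\bf \ref{sec3}.3. Metastable behavior.} Let
$\widehat X_\epsilon(t) = X_\epsilon(e^{H/\epsilon}t)$. We write
$\bb P^\epsilon_x$, $\bb E^\epsilon_x$ for probability and expectation
when this process starts from $x$, and $\chi_{\ms A}$ for the
indicator of a set $\ms A$. The clock of the wells and its inverse are
\begin{equation*}
T_{\ms E}(t) \;=\; \int_0^t \chi_{\ms E}(\widehat X_\epsilon(s))\, ds\;,
\qquad
S_{\ms E}(t) \;=\; \sup\{s\ge 0 : T_{\ms E}(s)\le t\}\;.
\end{equation*}
The diffusion on $\bb T$ being recurrent, $T_{\ms E}(t)\to\infty$
almost surely, so that $S_{\ms E}$ is finite. For all $s$, $t\ge 0$,
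\begin{equation}
\label{04}
\{S_{\ms E}(t)<s\} \;=\; \{T_{\ms E}(s)>t\}\;, \quad
T_{\ms E}(S_{\ms E}(t)) \;=\; t\;, \quad
\widehat X_\epsilon(S_{\ms E}(t)) \in \ms E\;.
\end{equation}
The first two properties hold because $T_{\ms E}$ is continuous and
non-decreasing. If the third one failed, $T_{\ms E}$ would remain
constant for a while after $S_{\ms E}(t)$, as $\ms E$ is closed, in
contradiction with the definition of $S_{\ms E}(t)$.

The process $\widehat X_\epsilon(S_{\ms E}(t))$ is the trace of
$\widehat X_\epsilon$ on $\ms E$. Let $\bs x_\epsilon(t)\in\bb Z$ be
the label of the well which contains it.

\begin{theorem}
\label{th1}
Assume {\rm ({\bf H})}. Fix $j\in\bb Z$ and points
$\theta_\epsilon\in\ms E_j$. As $\epsilon\to0$, the law of
$\bs x_\epsilon(\cdot)$ under $\bb P^\epsilon_{\theta_\epsilon}$
converges to $\mb Q_j$, the space $D(\bb R_+,\bb Z)$ being endowed with
the Skorohod topology. Moreover, for every $t>0$,
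\begin{equation}
\label{05}
\lim_{\epsilon\to0} \bb E^\epsilon_{\theta_\epsilon} \Big[ \int_0^t
\chi_{\bb R\setminus \ms E}(\widehat X_\epsilon(s))\, ds \Big] \;=\;0\;.
\end{equation}
\end{theorem}

Since $\ms E$ is periodic, $\bs x_\epsilon(t)$ modulo $\bs n$ is the
label of the trace of the diffusion on $\bb T$. Reduction modulo
$\bs n$ is continuous on the path space. Theorem \ref{th1} therefore
contains \cite[Theorem 7.3]{ls} and its two-well case \cite[Theorem
3.2]{ls}, while \eqref{05} is \cite[Lemma 8.5]{ls}.

\begin{remark}
The rates are described in \cite{ls} in terms of landscapes. Lifted to
$\bb R$, these are the maximal non-degenerate intervals on which $M$
is constant. Thus $h_{i-1}>h_i$ means that $\ms W_i$ is the leftmost
valley of depth $H$ in its landscape, and \eqref{03} agrees with
\cite[Section 7.3]{ls}. The wells of \cite{ls} are closed in Section 3
and open in Section 7. Both choices give the same clock $T_{\ms E}$.
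\end{remark}

\section{Equilibrium potential and Green function}
\label{sec4}

This section contains all the computations of the proof. Fix
$j\in\bb Z$, and set $l=e^+_{j-1}$, $r=e^-_{j+1}$. For the diffusion
$\widehat X_\epsilon$ starting from $\ms E_j$, let $\tau$ be the exit
time from $(l,r)$, that is, the hitting time of the other wells. Let
$J\in\{j-1,j+1\}$ be the label of the well reached at time $\tau$, and
let $A = T_{\ms E}(\tau)$. As $\ms E\cap(l,r) = \ms E_j$, $A$ is the
time spent in $\ms E_j$ before $\tau$.

\begin{proposition}
\label{p1}
Let $k=j\pm1$. As $\epsilon\to 0$, uniformly in $x\in\ms E_j$,
\begin{equation*}
\bb P^\epsilon_x[J=k] \;\to\; p(j,k)\;, \qquad
\bb E^\epsilon_x[A] \;\to\; \frac 1{\lambda(j)}\;, \qquad
\bb E^\epsilon_x[\tau - A] \;\to\; 0\;.
\end{equation*}
\end{proposition}

The proof is based on two classical formulae \cite[Section 5.5]{ks}.
Normalize the scale and speed measures as
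\begin{equation*}
\mf s(dy) \;=\; \frac 1{\sqrt\epsilon}\, e^{[S(y)-h_j]/\epsilon}\, dy\;,
\qquad
\nu(dy) \;=\; \frac 1{\sqrt\epsilon}\, e^{[h_j-H-S(y)]/\epsilon}\, dy\;,
\end{equation*}
so that the generator
$\widehat L_\epsilon f = e^{H/\epsilon}(\epsilon f''+bf')$ equals
$\frac d{d\nu}\frac {df}{d\mf s}$. For $x$, $y\in[l,r]$, let
\begin{equation*}
\alpha(x) \;=\; \mf s[l,x]\;, \quad \beta(x) \;=\; \mf s[x,r]\;, \quad
G(x,y) \;=\; \frac{\alpha(x\wedge y)\, \beta(x\vee y)}{\mf s[l,r]}\;\cdot
\end{equation*}
Then, for every bounded measurable function $f$,
\begin{equation}
\label{06}
\begin{gathered}
\bb P^\epsilon_x[J=j+1] \;=\; \frac{\alpha(x)}{\alpha(x)+\beta(x)}\;, \\
\bb E^\epsilon_x\Big[\int_0^\tau f(\widehat X_\epsilon(s))\, ds\Big]
\;=\; \int_l^r G(x,y)\, f(y)\, \nu(dy)\;.
\end{gathered}
\end{equation}
Indeed, if $f$ is continuous, the last integral is a $C^2$ function $v$
of $x$ with $\widehat L_\epsilon v=-f$ and $v(l)=v(r)=0$. It\^o's
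formula gives first $\bb E^\epsilon_x[\tau]<\infty$, by taking $f=1$,
and then the second identity. It extends to bounded $f$ because both
sides are integrals against finite measures. The first identity
follows in the same way from $\widehat L_\epsilon\alpha=0$.

\begin{proof}[Proof of Proposition \ref{p1}]
Recall Laplace's method. If a $C^2$ function $\varphi$ on a compact
interval $I$ has maximum $0$, attained only at interior points
$y_1,\dots,y_m$ with $\varphi''(y_i)<0$, then
$\epsilon^{-1/2}\int_I e^{\varphi(y)/\epsilon}dy$ converges to
$\sum_i\sqrt{2\pi/|\varphi''(y_i)|}$. By \eqref{02}, and since $S<h_j$
on the compact set $\ms E_j$,
\begin{equation*}
\begin{gathered}
\nu(\ms E_j)\;\to\;\bs\pi(j)\;, \qquad
\mf s(\ms E_j)\;\to\; 0\;, \qquad
\mf s(\ms B_j)\;\to\;\bs\sigma_{j,j+1}\;, \\
\mf s(\ms B_{j-1}) \;=\; e^{[h_{j-1}-h_j]/\epsilon}\,
\big[\, \bs\sigma_{j-1,j}+o(1)\,\big]\;.
\end{gathered}
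\end{equation*}
For $x\in\ms E_j$, the numbers $\alpha(x)$ and $\beta(x)$ differ from
$\mf s(\ms B_{j-1})$ and $\mf s(\ms B_j)$, respectively, by at most
$\mf s(\ms E_j)$. Hence, as $h_{j-1}\ge h_j$, uniformly in
$x\in\ms E_j$,
\begin{equation*}
\frac 1{\alpha(x)} \;\to\; \bs\pi(j)\, R(j,j-1)\;, \qquad
\frac 1{\beta(x)} \;\to\; \bs\pi(j)\, R(j,j+1)\;.
\end{equation*}
Since $\alpha/(\alpha+\beta) = \beta^{-1}/(\alpha^{-1}+\beta^{-1})$,
the first limit follows from \eqref{06}.

For $x\le y$ in $\ms E_j$, we have
$\mf s[l,r] = \alpha(x)+\mf s[x,y]+\beta(y)$. Therefore, uniformly in
such pairs,
\begin{equation*}
\frac 1{G(x,y)} \;=\; \frac 1{\alpha(x)} \,+\, \frac 1{\beta(y)}
\,+\, \frac{\mf s[x,y]}{\alpha(x)\,\beta(y)}
\;\to\; \bs\pi(j)\,\lambda(j)\;.
\end{equation*}
As $G$ is symmetric and $\nu(\ms E_j)\to\bs\pi(j)$, the second limit
follows from \eqref{06} with $f=\chi_{\ms E_j}$.

The third limit is needed only for \eqref{05}. We have
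$G(x,y)\le\beta(y)$, and $S\le M(y)$ on $[y,r]$. Hence, by \eqref{06},
\begin{equation*}
\bb E^\epsilon_x[\tau-A] \;\le\;
\int_{\ms B_{j-1}\cup\ms B_j} \beta(y)\, \nu(dy) \;\le\;
\frac{r-l}\epsilon \int_{\ms B_{j-1}\cup\ms B_j}
e^{-[\widehat V(y)+H]/\epsilon}\, dy\;.
\end{equation*}
This tends to $0$ because $\widehat V+H$ is continuous and positive on
the compact set $\ms B_{j-1}\cup\ms B_j$.
\end{proof}

\section{Metastability among the deepest valleys}
\label{sec5}

In this section we deduce Theorem \ref{th1} from Proposition \ref{p1}
and the strong Markov property.

\smallskip\noindent{\bf \ref{sec5}.1. The first jump.} We keep the
notation of Section \ref{sec4}.

\begin{proposition}
\label{p2}
Let $t\ge0$ and $k=j\pm1$. As $\epsilon\to0$, uniformly in
$x\in\ms E_j$,
\begin{equation*}
\bb P^\epsilon_x[\, A>t \,,\, J=k\,] \;\to\; p(j,k)\, e^{-\lambda(j)t}\;.
\end{equation*}
\end{proposition}

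\begin{proof}
By \eqref{04}, $\rho=S_{\ms E}(t)$ is a stopping time for the
right-continuous filtration of $\widehat X_\epsilon$, and
$\{A>t\} = \{\rho<\tau\}$. On this event, the point
$Y=\widehat X_\epsilon(\rho)$ belongs to $\ms E\cap(l,r)=\ms E_j$.
Moreover, the trajectory shifted by $\rho$ spends a time $A-t$ in
$\ms E_j$ before it leaves $(l,r)$, and it then enters the well
$\ms E_J$. Let $u(y)=\bb E^\epsilon_y[A]$ and
$q(y)=\bb P^\epsilon_y[J=k]$. By the strong Markov property at $\rho$,
\begin{align}
\label{07}
\bb E^\epsilon_x\big[\,(A-t)^+\,\big] \; &=\;
\bb E^\epsilon_x\big[\, u(Y)\, \mb 1\{A>t\}\,\big]\;, \\
\label{08}
\bb P^\epsilon_x[\,A>t\,,\,J=k\,] \; &=\;
\bb E^\epsilon_x\big[\, q(Y)\, \mb 1\{A>t\}\,\big]\;.
\end{align}

Let $u_-$, $u_+$ be the infimum and the supremum of $u$ on $\ms E_j$.
By Proposition \ref{p1}, both converge to $1/\lambda(j)$, and we may
assume that $u_->0$. Set $\phi(t)=\bb P^\epsilon_x[A>t]$ and
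$\Phi(t)=\int_t^\infty\phi(s)\,ds$. The left-hand side of \eqref{07}
is $\Phi(t)$, so that
\begin{equation}
\label{09}
u_-\, \phi(t) \;\le\; \Phi(t) \;\le\; u_+\, \phi(t)
\quad\text{for all } t\ge0\;.
\end{equation}
The function $\Phi$ is absolutely continuous, with $\Phi'=-\phi$ almost
everywhere. Thus, by \eqref{09}, $e^{t/u_-}\Phi(t)$ is non-decreasing
and $e^{t/u_+}\Phi(t)$ is non-increasing. Since
$\Phi(0)=u(x)\in[u_-,u_+]$, a second use of \eqref{09} gives
\begin{equation*}
\frac{u_-}{u_+}\; e^{-t/u_-} \;\le\; \bb P^\epsilon_x[A>t] \;\le\;
\frac{u_+}{u_-}\; e^{-t/u_+}\;.
\end{equation*}
Both bounds are independent of $x$ and converge to
$e^{-\lambda(j)t}$. The result now follows from \eqref{08}, because
$q\to p(j,k)$ uniformly on $\ms E_j$.
\end{proof}

\smallskip\noindent{\bf \ref{sec5}.2. The successive jumps.} It remains
to iterate Proposition \ref{p2}.

\begin{proof}[Proof of Theorem \ref{th1}]
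Set $\tau_0=0$ and $J_0=j$. Let $\tau_{k+1}$ be the first time after
$\tau_k$ at which $\widehat X_\epsilon$ belongs to a well other than
$\ms E_{J_k}$, and let $J_{k+1}$ be the label of that well. These times
are almost surely finite, by \eqref{06}. They tend to infinity because
the trajectories are continuous and the distance between two wells is
bounded below. Let $A_k = T_{\ms E}(\tau_{k+1})-T_{\ms E}(\tau_k)$, so
that $\sum_k A_k=\infty$.

By \eqref{04}, $T_{\ms E}(\tau_k)\le t<T_{\ms E}(\tau_{k+1})$ if and
only if $\tau_k\le S_{\ms E}(t)<\tau_{k+1}$. The only well visited in
the time interval $[\tau_k,\tau_{k+1})$ is $\ms E_{J_k}$. Hence,
\begin{equation}
\label{10}
\bs x_\epsilon(t) \;=\; J_k \quad\text{for}\quad
A_0+\dots+A_{k-1} \;\le\; t \;<\; A_0+\dots+A_k\;.
\end{equation}

Fix $N\ge1$, times $t_0,\dots,t_{N-1}\ge0$ and a nearest-neighbor path
$j=j_0,j_1,\dots,j_N$. Apply the strong Markov property at
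$\tau_{N-1},\dots,\tau_1$. As the limit in Proposition \ref{p2} is
uniform on each closed well,
\begin{equation*}
\lim_{\epsilon\to0} \bb P^\epsilon_{\theta_\epsilon}
\big[\, A_k>t_k \,,\, J_{k+1}=j_{k+1} \text{ for } 0\le k<N \,\big]
\;=\; \prod_{k=0}^{N-1} p(j_k,j_{k+1})\, e^{-\lambda(j_k)t_k}\;.
\end{equation*}
Therefore $(J_k,A_k)_{k\ge0}$ converges in law, for the product
topology, to the sequence of states and holding times of the reduced
chain under $\mb Q_j$.

Formula \eqref{10} assigns a trajectory in $D(\bb R_+,\bb Z)$ to every
sequence $(j_k,a_k)_{k\ge 0}$ with $a_k\ge0$ and $\sum_k a_k=\infty$.
This map is continuous at each sequence whose terms $a_k$ are all
positive. To see this, fix $t>0$ and choose $N$ with
$a_0+\dots+a_{N-1}>t$. A sufficiently close sequence has the same first
$N$ states, and its first $N$ holding times are positive and close to
$a_0,\dots,a_{N-1}$. Consider the piecewise linear time change which
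sends the first $N$ partial sums of $(a_k)$ to those of the nearby
sequence, and has slope $1$ afterwards. It is uniformly close to the
identity, and it makes the two trajectories coincide on $[0,t]$.

The holding times of the reduced chain are almost surely positive and
have an infinite sum. By the continuous mapping theorem, the law of
$\bs x_\epsilon(\cdot)$ converges to $\mb Q_j$.

We turn to \eqref{05}. By the strong Markov property, the third limit
of Proposition \ref{p1} and periodicity, for each fixed $N$ the
expected time spent outside $\ms E$ before $\tau_N$ tends to $0$. On
the other hand, $\tau_N\le t$ implies $A_0+\dots+A_{N-1}\le t$. Hence,
\begin{equation*}
\limsup_{\epsilon\to0} \bb E^\epsilon_{\theta_\epsilon} \Big[ \int_0^t
\chi_{\bb R\setminus \ms E}(\widehat X_\epsilon(s))\, ds \Big]
\;\le\; t\; \mb Q_j\big[\,\text{at least $N$ jumps in } [0,t]\,\big]\;.
\end{equation*}
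The right-hand side tends to $0$ as $N\to\infty$, since the reduced
chain does not explode.
\end{proof}

\end{document}
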